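\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gw}{\mathcal{G}_w}
\newcommand{\w}{\mathrm{width}}
\newcommand{\Atriv}{\mathcal{A}_{\mathrm{triv}}}

\begin{document}

\title[Computing the width is EXPTIME-complete]{A Short Proof that Computing
the Width of an Automaton is EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of a non-deterministic automaton is the number of states that must be
kept at a time in order to find accepting runs while the input is being read.
Kuperberg and Majumdar proved that deciding whether the width is at most a given
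integer is EXPTIME-complete, already for safety automata that accept every word.
We give a short proof of this theorem. The reduction starts directly from
alternating Turing machines, uses two kinds of letters, and spends one round of
the width game on each step of the machine. It needs no gadget to make the
automaton universal. The same automaton shows the hardness of multipebble
simulation, and of the width problem on infinite words.
\end{abstract}

\maketitle

\section{Introduction}

The powerset construction follows all runs of a non-deterministic automaton at
once, at an exponential cost. It is often possible to follow fewer. In a
good-for-games automaton \cite{HP06}, a single run, extended letter by letter,
accepts whenever the input is in the language. The \emph{width}, introduced by
Kuperberg and Majumdar \cite{KM18}, measures how far an automaton is from this
ideal: it is the least $k$ such that keeping $k$ states at a time is enough. A
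similar budget of $k$ states appears in the multipebble simulations of Etessami
\cite{Ete02}, which approximate language inclusion.

The main complexity result on width is that computing it is EXPTIME-complete,
even for universal safety automata \cite[Theorem~6.1]{KM19}. It implies the same
for multipebble simulation on finite words, extending a result of Clemente on
B\"uchi automata \cite{Cle12}. The proof in \cite{KM19}, which is also the one
quoted in the recent paper \cite{HIK26}, starts from a game on Boolean formulas
of Stockmeyer and Chandra \cite{SC79}. It builds an automaton with six families
of letters, which serve to assign variables, to check clauses for each of the
two players, and to make the automaton universal. It then takes a product with a
second automaton, which dictates the order in which these letters may be played.
\medskip

We give a proof in which all rounds of the simulation look alike. The player who
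builds runs is offered $k+1$ states, which describe a configuration of an
alternating machine, and she can keep only $k$. She has to discard one of two
designated states, and this is the universal choice of the machine. Her opponent
replies with a letter, which is the existential choice. There are no clauses to
check and no order to enforce. Universality comes for free: every letter sends at
least one of the two designated states to an accepting sink, except for test
letters, which send some other offered state there. The only outside result we
need is that alternating polynomial space equals EXPTIME \cite{CKS81}.
\medskip

Several ingredients are borrowed. Storing a tape in states of the form (cell,
content), with letters that name a transition and a position, is classical. The
closest instance is the reduction of Bertrand, Dewaskar, Genest, Gimbert and
Godbole for population control \cite[Theorem~6.1]{BDGGG19}, which Hazard, Idir
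and Kuperberg adapted to explorability \cite{HIK26}. These problems concern an
unbounded number of tokens, whereas our argument rests on a tight budget.
Punishing an illegal letter by a transition to a sink is done by Muscholl and
Walukiewicz \cite{MW08} and in \cite{KM19}. Our test letters are the letters
$e_v$ of \cite{KM19}. Our contribution is to arrange these ingredients so that
the other gadgets of \cite{KM19} become unnecessary.
\medskip

Section~\ref{sec:def} recalls the definitions, and Section~\ref{sec:main}
contains the whole proof of the theorem. We derive its consequences for
multipebble simulations in Section~\ref{sec:sim} and for infinite words in
Section~\ref{sec:omega}.

\section{Definitions}\label{sec:def}

\subsection{Automata}

We write $[i,j]$ for $\{i,\dots,j\}$. An NFA is a tuple
$\A=(Q,\Sigma,q_0,\Delta,F)$, with initial state $q_0$, transition function
$\Delta\colon Q\times\Sigma\to 2^Q$ and accepting states $F\subseteq Q$. Its
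language is $L(\A)$. For $X\subseteq Q$ we put
$\Delta(X,a)=\bigcup_{q\in X}\Delta(q,a)$. The automaton is \emph{universal} if
it accepts every word. It is a \emph{safety} automaton if $F=Q$, in which case a
word can only be rejected for lack of a run.

\subsection{Games}

For $k\geq1$, the \emph{width game} $\Gw(\A,k)$ opposes Player~0 (she) to
Player~1 (he). It starts from $X_0=\{q_0\}$. In round $r\geq1$:
\begin{itemize}
\item Player~1 names a letter $a_r$, and we say that Player~0 is \emph{offered}
the set $\Delta(X_{r-1},a_r)$;
\item Player~0 keeps a subset $X_r$ of the offered set, with $|X_r|\leq k$.
\end{itemize}
She wins the play if $X_r\cap F\neq\emptyset$ for every $r\geq0$ such that
$a_1\dots a_r\in L(\A)$.

\begin{defi}[\cite{KM18}]
The \emph{width} of $\A$, written $\w(\A)$, is the least $k$ for which Player~0
has a winning strategy in $\Gw(\A,k)$.
\end{defi}

A strategy for $k$ is also one for $k+1$, so $\w(\A)\leq k$ exactly when Player~0
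wins $\Gw(\A,k)$. If $\A$ is a universal safety automaton, her goal is just to
keep every $X_r$ non-empty.

\section{Complexity of the width problem}\label{sec:main}

The \emph{width problem} asks, for an NFA $\A$ and an integer $k$, whether
$\w(\A)\leq k$.

\begin{thm}[\cite{KM19}]\label{thm:main}
The width problem is EXPTIME-complete. It is EXPTIME-hard already for universal
safety automata.
\end{thm}

The upper bound is routine.

\begin{lem}\label{lem:upper}
The width problem belongs to EXPTIME.
\end{lem}

\begin{proof}
Record next to $X_r$ the set $R_r$ of all states reachable on $a_1\dots a_r$.
Player~0 must avoid the pairs $(X,R)$ in which $R$ meets $F$ and $X$ does not.
This is a safety game with $O(4^{|Q|}|\Sigma|)$ positions, and safety games are
solved in time polynomial in their size.
\end{proof}

We turn to the lower bound.

\subsection{Alternating machines}

We write an alternating Turing machine as $\M=(P,\Gamma,p_0,p_f,\delta)$, with
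states $P$, tape alphabet $\Gamma$, initial state $p_0$, final state
$p_f\neq p_0$, and transition function
\[
\delta\colon P\times\Gamma\times\{0,1\}\times\{0,1\}\to
P\times\Gamma\times\{-1,0,1\}.
\]
The last two arguments are a universal bit $u$ and an existential bit $e$.

A \emph{configuration} on $n$ cells is a triple
$c=(p,i,w)\in P\times[1,n]\times\Gamma^n$. It is \emph{final} if $p=p_f$. If
$\delta(p,w_i,u,e)=(p',s',d)$, the successor $c^{u,e}$ is $(p',i+d,w')$, where
$w'$ is $w$ with $s'$ written in cell $i$. Head positions are taken modulo $n$.
The \emph{accepted} configurations form the least set that contains the final
ones and is closed under the rule
\begin{equation}\label{eq:acc}
\text{if for every $u$ there is an $e$ such that $c^{u,e}$ is accepted, then $c$
is accepted.}
\end{equation}

The usual one-tape machine with binary branching is a special case: $\delta$
ignores $e$ in universal states, ignores $u$ in existential states, and loops in
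rejecting states. The convention on positions does not affect a machine that
stays within its $n$ cells. The equality of alternating polynomial space and
EXPTIME therefore gives the following.

\begin{thm}[\cite{CKS81}]\label{thm:cks}
For every language $L$ in EXPTIME there are a machine $\M$ and a polynomial $f$
such that, for every input $x$, we have $x\in L$ if and only if
$c_0=(p_0,1,w)$ is accepted, where $w$ is $x$ padded with blanks to length
$n=f(|x|)>|x|$.
\end{thm}

\subsection{Reduction to the width problem}

Fix $L$ and $\M$ as above, and let $x$ be an input, with its $n$ and $c_0$. We
put $k=n+1$ and build a safety automaton $\A$ with $k$ blocks of states, one for
the head and one for each cell. Player~1 can test any block at any time, so
Player~0 has to keep exactly one state in each. Her only freedom is then the bit
$u$, which is stored in the head block.

\medskip\noindent\textbf{States.}
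There are an initial state $q_0$, a sink $\top$, and the disjoint \emph{blocks}
\[
B_0=(P\setminus\{p_f\})\times[1,n]\times\{0,1\},
\qquad
B_j=\{j\}\times\Gamma\quad\text{for } j\in[1,n].
\]
All states are accepting. Let $H(p,i)=\{(p,i,0),(p,i,1)\}$ for $p\neq p_f$, and
$H(p_f,i)=\emptyset$. A configuration $c=(p,i,w)$ is encoded by
\[
S(c)=H(p,i)\cup\{(1,w_1),\dots,(n,w_n)\}.
\]
If $c$ is not final, $S_u(c)$ denotes the subset
$\{(p,i,u),(1,w_1),\dots,(n,w_n)\}$, which has one state in each block.

\medskip\noindent\textbf{Alphabet.}
The letters are the \emph{tests} $\#_0,\dots,\#_n$ and the \emph{steps}
$(h,s,e)\in B_0\times\Gamma\times\{0,1\}$. A step claims that the head state is
$h$ and that the scanned symbol is $s$, and it chooses the existential bit $e$.

\medskip\noindent\textbf{Transitions.}
The table lists all transitions. For a step $(h,s,e)$ we write $h=(p,i,u)$ and
$\delta(p,s,u,e)=(p',s',d)$.
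\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|}
\hline
\text{letter} & \text{from} & \text{to}\\
\hline\hline
\text{any} & q_0 & \text{every state of } S(c_0)\\
 & \top & \top\\
\hline
\text{test } \#_j & \text{any state of } B_j & \top\\
\hline
\text{step } (h,s,e) & h & \text{every state of } H(p',i+d)\\
 & (i,s) & (i,s')\\
 & \text{any other state of } B_0\cup B_i & \top\\
 & \text{any state of } B_j \text{ with } j\notin\{0,i\} & \text{itself}\\
\hline
\end{array}
\]
The automaton has $O(n)$ states and letters, and it is computable from $x$ in
polynomial time.

\begin{exa}
Let $n=2$, so $k=3$, and suppose that Player~0 is offered
$\{(p,1,0),(p,1,1),(1,\alpha),(2,\beta)\}$. If she discards $(2,\beta)$, the test
$\#_2$ leaves her with nothing. If she discards $(p,1,0)$, she has chosen $u=1$.
The step $((p,1,1),\alpha,e)$ then performs the transition
$\delta(p,\alpha,1,e)$. The step $((p,1,1),\beta,e)$ lies about the tape, and
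lets her move from $(1,\alpha)$ to $\top$.
\end{exa}

\begin{lem}\label{lem:univ}
Every word of length two has a run ending in $\top$. Hence $\A$ is universal.
\end{lem}

\begin{proof}
The first letter leads to all of $S(c_0)$. This set meets every block, so any test
leads from it to $\top$. It has two states in $B_0$, and a step $(h,s,e)$ sends
one that differs from $h$ to $\top$. Universality follows because $\top$ loops on
all letters and all states are accepting.
\end{proof}

\subsection{Proof of correctness}\label{sec:correct}

The next lemma describes the options of each player in one round.

\begin{lem}\label{lem:round}
Let $c=(p,i,w)$ be a configuration.
\begin{enumerate}
\item[(a)] Let $X\subseteq S(c)$ with $|X|\leq k$. Either $\Delta(X,\#_j)=\emptyset$
for some $j$, or $c$ is not final and $X=S_u(c)$ for some $u$.
\item[(b)] Let $c$ be non-final and $h=(p,i,u)$. From $S_u(c)$, the two steps
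$(h,w_i,e)$, $e\in\{0,1\}$, offer $S(c^{u,e})$. Every other letter offers a set
containing $\top$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $X$ misses a block $B_j$, no state of $X$ can read $\#_j$. Otherwise $X$
has exactly one state in each of the $k$ blocks. Then $H(p,i)\neq\emptyset$ and
$X=S_u(c)$ for some $u$.

(b) The step $(h,w_i,e)$ sends $h$ to $H(p',i+d)$, sends $(i,w_i)$ to $(i,s')$,
and fixes the other cells, which gives $S(c^{u,e})$. As for the other letters, a
test $\#_j$ sends the state of $S_u(c)$ in $B_j$ to $\top$, a step $(h',s,e)$ with
$h'\neq h$ sends $h$ to $\top$, and a step $(h,s,e)$ with $s\neq w_i$ sends
$(i,w_i)$ to $\top$.
\end{proof}

By Lemma~\ref{lem:univ}, Player~0 wins a play of $\Gw(\A,k)$ if and only if her
set is never empty. In the first round she is offered $S(c_0)$, whatever the
letter.

\medskip
\noindent\underline{$c_0$ is accepted $\Longrightarrow\w(\A)>k$.}
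\smallskip

We show that Player~1 wins once $S(c)$ is offered with $c$ accepted, by induction
on the derivation that $c$ is accepted. Let $X$ be the set that Player~0 keeps. By
(a), either Player~1 wins with a test, or $c$ is not final and $X=S_u(c)$. In the
second case $c$ was derived by rule \eqref{eq:acc}, so some $c^{u,e}$ was derived
before it. By (b), Player~1 has a step that offers $S(c^{u,e})$, and he wins by
induction.

\medskip
\noindent\underline{$c_0$ is not accepted $\Longrightarrow\w(\A)\leq k$.}
\smallskip

Player~0 ensures that each offered set either contains $\top$ or is $S(c)$ with
$c$ not accepted. In the first case she keeps $\{\top\}$. In the second case $c$
is not final, and by \eqref{eq:acc} there is a bit $u$ such that neither
$c^{u,0}$ nor $c^{u,1}$ is accepted. She keeps $S_u(c)$. By (b), the next offered
set is again of one of the two forms. Her set is never empty, so she wins.

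\medskip
Thus $x\notin L$ if and only if $\w(\A)\leq k$. As EXPTIME is closed under
complement, Theorem~\ref{thm:main} is proved.\qed

\begin{rem}\label{rem:half}
We may require $k=|Q|/2$. Indeed $|Q|\geq 3n+2$, so $t=|Q|-2k$ is non-negative.
Add $t$ one-state blocks, each with its own test, and treat them as cells that the
head never visits: their states belong to every $S(c)$ and $S_u(c)$, and loop on
all steps. The proof applies unchanged with $k+t$ in place of $k$, and there are
now $|Q|+t=2(k+t)$ states.
\end{rem}

\section{Multipebble simulations}\label{sec:sim}

Let $\A$ and $\B$ be NFAs. In the $k$-simulation game of \cite{Ete02}, Spoiler
holds a state of $\A$ and Duplicator holds a set $X$ of at most $k$ states of
$\B$. Both start from the initial state. In each round Spoiler takes a transition
of $\A$, on some letter $a$, and Duplicator replaces $X$ by at most $k$ of its
$a$-successors. Spoiler wins if at some point his state is accepting and no state
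of $X$ is. We write $\A\sqsubseteq_k\B$ if Duplicator has a winning strategy. Let
$\Atriv$ be the one-state automaton that accepts every word.

\begin{cor}[\cite{KM19}]
Deciding $\A\sqsubseteq_k\B$, given $\A$, $\B$ and $k$, is EXPTIME-complete. It
stays hard when $\A=\Atriv$ and $\B$ is a universal safety automaton with $2k$
states.
\end{cor}

\begin{proof}
The game is a safety game of exponential size. If $\A=\Atriv$ and $\B$ is
universal, it is the game $\Gw(\B,k)$, so Theorem~\ref{thm:main} and
Remark~\ref{rem:half} apply.
\end{proof}

\begin{rem}
The width and simulation games have variants without duplication: $k$ pebbles
start on the initial state, each follows its own run, and a pebble that cannot move
is lost. For width this is the $k$-explorability of \cite{HIK26}. As observed in
\cite{KM19}, both variants are EXPTIME-complete for $k$ in unary. Our reduction
shows this too. Player~1 keeps his strategy, since the variant only restricts
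Player~0. She keeps hers, since the first round places one pebble in each block,
and each pebble then moves within its block until one of them can go to $\top$. For
the upper bounds, replace sets by $k$-tuples in the safety games.
\end{rem}

\section{Infinite words}\label{sec:omega}

On infinite words, the width game has the same moves. Player~0 wins a play if
$a_1a_2\dots\notin L(\A)$, or if this word has an accepting run $q_0q_1\dots$ with
$q_r\in X_r$ for all $r$. In a safety automaton every infinite run is accepting.
Safety is a special case of the B\"uchi and coB\"uchi conditions, which are special
cases of the parity condition.

In \cite{KM19}, the width problem is shown to be EXPTIME-complete for coB\"uchi
automata, and the upper bound for B\"uchi automata is doubly exponential. The
standard way of solving such games through deterministic automata, used in
\cite{HP06} for $k=1$, gives a single exponential in all cases. It relies on two
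facts.
\begin{itemize}
\item A B\"uchi automaton with $m$ states over $\Sigma$ can be turned, in time
$2^{O(m\log m)}|\Sigma|^{O(1)}$, into an equivalent deterministic parity automaton
with $2^{O(m\log m)}$ states and $O(m)$ ranks \cite{Pit07}.
\item A game with $N$ positions and a Rabin condition with $\ell$ pairs can be
solved in time $(N\ell)^{O(\ell)}$ \cite{EJ88,PP06}.
\end{itemize}

\begin{thm}
The width problem is EXPTIME-complete for safety, B\"uchi, coB\"uchi and parity
automata on infinite words.
\end{thm}

\begin{proof}
For hardness, read the automaton of Section~\ref{sec:main} as a safety automaton on
infinite words. It is universal by Lemma~\ref{lem:univ}. Each state of $X_{r+1}$ has
a predecessor in $X_r$, so by K\"onig's lemma a play contains an infinite run if and
only if no $X_r$ is empty. Hence Section~\ref{sec:correct} applies as it stands.

For membership, let $\A$ be a parity automaton with $m$ states. Let $\A'$ have the
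same states, initial state and ranks, the alphabet $\Sigma\times2^Q$, and the
transitions $\Delta'(q,(a,X))=\Delta(q,a)\cap X$. Player~0 wins a play if and only
if $\A$ rejects $a_1a_2\dots$ or $\A'$ accepts $(a_1,X_1)(a_2,X_2)\dots$. Convert
$\A$ and $\A'$ into B\"uchi automata with $O(m^2)$ states, by guessing the largest
rank seen infinitely often and a point after which no larger rank occurs.
Determinise these into $\D$ and $\D'$. The product of the width game with $\D$ and
$\D'$ has $2^{m^{O(1)}}|\Sigma|$ positions. Its winning condition, ``$\D$ rejects or
$\D'$ accepts'', is a disjunction of two parity conditions with $O(m^2)$ ranks, hence
a Rabin condition with $O(m^2)$ pairs. The game is therefore solved in exponential
time.
\end{proof}

\section{Conclusion}

The width game is hard because a budget of $k$ states, spread over $k$ blocks, is a
tape. Choosing which state to discard and choosing the next letter are then the two
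quantifiers of an alternating machine. The automaton is universal because a player
with no budget would never have to make the first of these choices.

\end{document}
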